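\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EAD}{\mathcal{E}_{\mathrm{AD}}}
\newcommand{\Cl}{C_{\ell_1}}
\newcommand{\Ct}{C_{\mathrm{tr}}}
\newcommand{\Nd}{\mathcal{N}_{\mathrm{d}}}
\newcommand{\Nh}{\mathcal{N}_{\mathrm{h}}}
\newcommand{\Cd}{C_{\mathrm{d}}}
\newcommand{\Ch}{C_{\mathrm{h}}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\kb}[2]{\ket{#1}\!\bra{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact Limits of Coherence-to-Entanglement Conversion under Post-Gate Noise: Beyond CNOT-Based Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

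\begin{abstract}
A CNOT gate turns $\ell_1$-coherence into negativity at the ratio $1/2$, and the decay of its output under standard noise is known in closed form. We determine the best performance of \emph{any} protocol that cannot create coherence, with or without measurement assistance. Without noise, the ratio for outputs of local dimension $d$ is at most $\sqrt{d-1}/2$. A single input qubit attains this value whenever $d$ is a power of two or $d-1$ is an odd prime power, and $1/2$ is exceeded for every $d\ge3$. For two-qubit outputs we solve the noisy problem for every qubit input, in both negativity and concurrence, under phase damping, global and local depolarizing noise, and amplitude damping. For the first three channels the CNOT is the best deterministic protocol, and the optimum extends to inputs of any dimension. Heralding postpones sudden death: for all coherent pure qubits the optimal depolarizing thresholds become $2/3$ and $1-1/\sqrt3$. Under amplitude damping heralding is useless, but a deterministic protocol can beat the CNOT, and the two entanglement measures require different optimal protocols.
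\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Superposition in one system can be turned into entanglement between two by operations that are unable to create superposition themselves~\cite{baumgratz,streltsov}. The practical value of this conversion depends on how much entanglement is left once noise has acted on the output.

The standard converter is a CNOT gate with an incoherent target. Ali \emph{et al.}~\cite{ali} showed that its output negativity is $\Cl/2$ without noise, where $\Cl$ is the $\ell_1$-norm of coherence of the input. For four post-gate channels they derived a master relation $\N=\max[0,f\Cl/2-g]$, and a companion paper treats the controlled shift on qudits~\cite{aliqudit}. Both works evaluate one fixed gate. Reference~\cite{ali} asks whether another incoherent operation, or a measurement-assisted protocol, can do better.

Part of the answer is known. If every Kraus operator is incoherent and there is no noise, the ratio $1/2$ is optimal in all dimensions, as proved by Zhu, Hayashi, and Chen~\cite{zhu}. The analogous statement for the concurrence appears in Refs.~\cite{qi,qiao}. These arguments rest on coherence monotones for that class of operations and do not include noise. For the maximal class, which only requires incoherent inputs to remain incoherent~\cite{aberg,chitambar}, $\Cl$ can increase~\cite{bu}.

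This paper optimizes over the maximal class, allowing measurements and including the noise. Its contributions are the following.
\begin{enumerate}
\item We prove the bound $\sqrt{d-1}/2$ on the noiseless conversion ratio in local dimension $d$. It is attained for all pairs of equal qubit registers, and it is asymptotically exact for general $d$ (Theorem~\ref{thm:ratio}).
\item For two-qubit outputs under phase damping and depolarizing noise, we find the best deterministic yield for an input of any dimension. For a qubit input this turns the master relation of Ref.~\cite{ali} into a bound on all deterministic protocols (Theorem~\ref{thm:det}).
\item We find the best measurement-assisted yield for the same channels. It can be positive after every deterministic protocol has failed (Theorems~\ref{thm:her} and~\ref{thm:ESD}).
\item We find the best yield under amplitude damping for every qubit input, in both entanglement measures (Theorem~\ref{thm:AD}).
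\end{enumerate}

As in Ref.~\cite{ali}, the converting operation is ideal and the noise acts afterwards.

Section~\ref{sec:framework} fixes the definitions, and Section~\ref{sec:ideal} treats ideal conversion. Sections~\ref{sec:channels} and~\ref{sec:PT} introduce the channels and the partial-transpose tools. The optima are derived in Sections~\ref{sec:unital} and~\ref{sec:AD}. Sections~\ref{sec:ESD}--\ref{sec:summary} give thresholds, comparisons, and a summary, and Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss the results. The propositions are proved in Appendix~\ref{app:calc}.

\section{Theoretical Framework}
\label{sec:framework}

\subsection{System and Initial State}

The input is a state $\rho$ of any finite dimension, and the output lives on a bipartite system $AB$. The map $\Delta$ deletes all off-diagonal entries in the computational basis, and $\Delta_A,\Delta_B$ do so on one party. We write $\Gamma$ for the partial transpose on $B$, and $[x]_+=\max(0,x)$.

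Bit flips and phase gates are free and reversible. A coherent qubit input can therefore be written as
\begin{equation}
\rho=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad a\ge b,\quad c>0.
\label{eq:qubit}
\end{equation}

\subsection{Quantum Coherence Measures}

Besides $\Cl(\rho)=\sum_{m\ne n}|\rho_{mn}|$, we use
\begin{equation}
\Ct(\rho)=\max\{\Tr\rho R:\ -\Id\le R\le\Id,\ \Delta R=0\}.
\label{eq:Ct}
\end{equation}
This is the trace-norm distance from $\rho$ to the diagonal matrices, familiar from one-shot coherence distillation~\cite{regula,lami}. For a qubit, $\Ct=\Cl=2c$. We also need the $\Delta$-robustness of a qubit~\cite{chitambar},
\begin{equation}
\mu=\frac{c}{\sqrt{ab}}\in[2c,1],
\end{equation}
which equals $1$ for every coherent pure state.

\subsection{Entanglement Measures}

The negativity $\N(\sigma)$ is the sum of the moduli of the negative eigenvalues of $\sigma^\Gamma$~\cite{vidal}. For two qubits there is at most one such eigenvalue~\cite{sanpera}, and $2\N\le C$~\cite{vadd}, where $C$ is the concurrence~\cite{wootters}. Both measures are convex, and we extend them homogeneously to unnormalized states.

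For $\ket\varphi=\sum\varphi_{ij}\ket{ij}$ let $\det\varphi=\varphi_{00}\varphi_{11}-\varphi_{01}\varphi_{10}$. We use Verstraete's variational formula~\cite{verstraete,brandao}
\begin{equation}
C(\sigma)=\Bigl[\,\sup_{|\det\varphi|=1}-\bra\varphi\sigma^\Gamma\ket\varphi\Bigr]_+ .
\label{eq:var}
\end{equation}

\subsection{Conversion Protocols}

A \emph{protocol} is a finite family $\{\Lambda_k\}$ of completely positive maps from the input to $AB$. Each $\Lambda_k$ sends diagonal matrices to diagonal matrices, and $\sum_k\Lambda_k$ preserves the trace. This covers incoherent ancillas, gates, measurements, and feed-forward. A protocol with one outcome is called \emph{deterministic}; it is a maximally incoherent operation~\cite{aberg,chitambar}.

The outcome $k$ is announced, and a noise channel $\E$ then acts. The \emph{yield} is the average negativity
\begin{equation}
\sum_k\N\bigl(\E(\Lambda_k(\rho))\bigr),
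\end{equation}
so failed runs are counted. Its supremum is denoted $\Nd$ over deterministic protocols and $\Nh$ over all (heralded) protocols. The concurrence analogues are $\Cd$ and $\Ch$.

\section{Ideal Conversion: Optimal Ratio}
\label{sec:ideal}

Let $B$ have dimension $d\ge2$, and let $A$ have any finite dimension. The following inequality replaces the monotonicity of $\Cl$.

\begin{proposition}[Partial-transpose norm bound]
\label{prop:norm}
If $D$ is diagonal and $-D\le H\le D$, then
\begin{equation}
\bigl\|(H-\Delta_BH)^\Gamma\bigr\|_1\le\sqrt{d-1}\,\Tr D .
\end{equation}
\end{proposition}

A \emph{Hermitian conference matrix} is a $d\times d$ Hermitian matrix $S$ with zero diagonal, off-diagonal entries of modulus one, and $S^2=(d-1)\Id$. Such matrices exist for all $d=2^m$, by the standard doubling
\begin{equation}
S_1=(0),\qquad
S_{2d}=\begin{pmatrix}S_d&S_d+i\Id\\S_d-i\Id&-S_d\end{pmatrix}.
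\end{equation}
They also exist when $d-1$ is an odd prime power: take Paley's conference matrix~\cite{paley}, multiplied by $i$ if it is skew.

\begin{theorem}[Optimal conversion ratio]
\label{thm:ratio}
Every input and every protocol satisfy
\begin{equation}
\sum_k\N(\Lambda_k(\rho))\le\frac{\sqrt{d-1}}{2}\,\Cl(\rho).
\label{eq:ratio}
\end{equation}
If a Hermitian conference matrix of order $d$ exists and $\dim A\ge d$, then a deterministic protocol attains equality for every qubit input.
\end{theorem}

\begin{proof}
Write $\rho=\Delta\rho+\sum_{m<n}|\rho_{mn}|X_{mn}$, where $X_{mn}$ is $\kb mn$ times a phase, plus its adjoint. Then $-P_{mn}\le X_{mn}\le P_{mn}$ for $P_{mn}=\kb mm+\kb nn$. Proposition~\ref{prop:norm} therefore applies to $H=\Lambda_k(X_{mn})$ and $D=\Lambda_k(P_{mn})$.

For $\sigma=\Lambda_k(\rho)$, the operator $(\Delta_B\sigma)^\Gamma$ is positive and $(\sigma-\Delta_B\sigma)^\Gamma$ is traceless. Since $\Lambda_k(\Delta\rho)$ is diagonal,
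\begin{align}
\N(\sigma)&\le\tfrac12\|(\sigma-\Delta_B\sigma)^\Gamma\|_1\nonumber\\
&\le\frac{\sqrt{d-1}}2\sum_{m<n}|\rho_{mn}|\Tr\Lambda_k(P_{mn}).
\end{align}
Summing over $k$ and using $\sum_k\Tr\Lambda_k(P_{mn})=2$ gives Eq.~\eqref{eq:ratio}.

For equality, let $K$ be a Hermitian $d\times d$ matrix with zero diagonal and $\|K\|\le1$. Measure the qubit in the basis $(\ket0\pm\ket1)/\sqrt2$, prepare
\begin{equation}
\omega_\pm=\frac1d\sum_{j,l}(\Id\pm K)_{jl}\kb{jj}{ll},
\end{equation}
and forget the outcome. Diagonal inputs give the diagonal state $(\omega_++\omega_-)/2$, so this is a valid protocol. The input~\eqref{eq:qubit} gives the same form with $\Id+2cK$ in place of $\Id\pm K$. Its partial transpose has eigenvalues $\pm2c|K_{jl}|/d$ on each pair $\{\ket{jl},\ket{lj}\}$ with $j<l$, and $1/d$ on $\ket{jj}$. Hence
\begin{equation}
\N=\frac{2c}{d}\sum_{j<l}|K_{jl}|.
\label{eq:NK}
\end{equation}
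The choice $K=S/\sqrt{d-1}$ gives $\N=c\sqrt{d-1}$.
\end{proof}

\begin{remark}[Other dimensions]
\label{rem:dims}
For $d=3$ take $K_{01}=K_{12}=K_{20}=i/\sqrt3$, which has eigenvalues $0,\pm1$. Equation~\eqref{eq:NK} gives the ratio $1/\sqrt3$, so $1/2$ is exceeded in $d\times d$ for every $d\ge3$. Embedding the largest Paley order not exceeding $d$ and using the prime number theorem shows that the optimal ratio is $(1-o(1))\sqrt d/2$ for all $d$.
\end{remark}

\section{Noise Channels}
\label{sec:channels}

Outputs are now two qubits unless stated otherwise. We use the four channels of Ref.~\cite{ali}.

\subsection{Phase-Damping and Depolarizing Channels}

Phase damping multiplies the off-diagonal entries of each qubit by $\sqrt{1-p}$. Global depolarizing noise maps $\sigma$ to $(1-p)\sigma+p\Id/4$. Local depolarizing noise applies $\tau\mapsto(1-p)\tau+p\Id/2$ to each qubit.

These three channels commute, and we treat their product $\E$ with respective strengths $p_1,p_2,p_3\in[0,1]$. Set
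\begin{equation}
\begin{split}
f&=(1-p_1)(1-p_2)(1-p_3)^2,\\
g&=\tfrac14\bigl[1-(1-p_2)(1-p_3)^2\bigr].
\end{split}
\label{eq:fg}
\end{equation}
Suppose that $\sigma$ is a state supported on $\{\ket{00},\ket{11}\}$ with off-diagonal entry $z$. Then $\E(\sigma)$ has off-diagonal entry $fz$ and population $g$ in each of $\ket{01}$ and $\ket{10}$. This gives the master relation of Ref.~\cite{ali},
\begin{equation}
\N(\E(\sigma))=\tfrac12C(\E(\sigma))=[f|z|-g]_+ .
\label{eq:master}
\end{equation}

\subsection{Amplitude Damping Channel}

The channel $\EAD$ acts on each qubit with Kraus operators $A_0=\diag(1,\sqrt{1-\gamma})$ and $A_1=\sqrt\gamma\kb01$, where $0\le\gamma<1$. For a state $\sigma$ as above with population $\beta$ in $\ket{11}$, the calculation of Ref.~\cite{ali} gives
\begin{equation}
\N(\EAD(\sigma))=(1-\gamma)[\,|z|-\gamma\beta\,]_+ .
\label{eq:masterAD}
\end{equation}

\subsection{Concurrence Decay}

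Every two-qubit state obeys
\begin{align}
C(\E(\sigma))&\le[fC(\sigma)-2g]_+,\label{eq:decay}\\
C(\EAD(\sigma))&\le(1-\gamma)C(\sigma).\label{eq:decayAD}
\end{align}
These bounds follow from Refs.~\cite{pang,konrad}. Their short proofs are recalled in Appendix~\ref{app:decay}.

\section{Two-Qubit Partial Transpose and Coherence}
\label{sec:PT}

General protocols do not produce $X$-states, so the block diagonalization of Ref.~\cite{ali} is unavailable. We use the following fact instead.

\begin{proposition}[Concurrence and trace-norm coherence]
\label{prop:witness}
For every two-qubit vector $\varphi$ there is a Hermitian $R$ with $\Delta R=0$, $\|R\|\le|\det\varphi|$, and $R\le\kb\varphi\varphi^\Gamma$. Consequently $C(\sigma)\le\Ct(\sigma)$ for every two-qubit $\sigma\ge0$.
\end{proposition}

Given a protocol, choose $R_k$ optimal in Eq.~\eqref{eq:Ct} for $\Lambda_k(\rho)$. For a set $\mathcal S$ of outcomes, define
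\begin{equation}
W=\sum_{k\in\mathcal S}\Lambda_k^\dagger(R_k),\qquad
M=\sum_{k\in\mathcal S}\Lambda_k^\dagger(\Id).
\end{equation}
Each $\Lambda_k^\dagger$ is positive, and $\Tr R_k\Lambda_k(\kb mm)=0$. Therefore
\begin{equation}
-M\le W\le M\le\Id,\qquad\Delta W=0,
\label{eq:feasible}
\end{equation}
and Proposition~\ref{prop:witness} gives
\begin{equation}
\sum_{k\in\mathcal S}C(\Lambda_k(\rho))\le\Tr\rho W\le\Ct(\rho).
\label{eq:budget}
\end{equation}

Conversely, any pair obeying Eq.~\eqref{eq:feasible} defines a protocol, of the kind used for coherence distillation in Refs.~\cite{regula,fang}. Measure $\{(M+W)/2,\,(M-W)/2,\,\Id-M\}$. On the first two results, prepare $(\ket{00}\pm\ket{11})/\sqrt2$ and announce only ``success''. On the third, prepare $\ket{00}$. The success branch has trace $\Tr\rho M$ and off-diagonal entry $\tfrac12\Tr\rho W$, which vanishes for diagonal inputs. We call this the $(M,W)$ protocol.

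\section{Phase-Damping and Depolarizing Channels: Exact Optimum}
\label{sec:unital}

\subsection{Deterministic Protocols}

\begin{theorem}[Optimal master relation]
\label{thm:det}
For an input of any dimension and any channel~\eqref{eq:fg},
\begin{equation}
\Nd=\tfrac12\Cd=\bigl[\tfrac12f\,\Ct(\rho)-g\bigr]_+ .
\label{eq:det}
\end{equation}
For a qubit input the CNOT attains this value.
\end{theorem}

\begin{proof}
The upper bound follows from $2\N\le C$ and Eqs.~\eqref{eq:decay} and~\eqref{eq:budget}. By Eq.~\eqref{eq:master}, it is attained by the $(\Id,R)$ protocol with $R$ optimal in Eq.~\eqref{eq:Ct}. For a qubit, the CNOT output has $z=c=\Ct/2$.
\end{proof}

\subsection{Measurement-Assisted Protocols}

\begin{theorem}[Optimal heralded yield]
\label{thm:her}
For an input of any dimension and any channel~\eqref{eq:fg},
\begin{equation}
\Nh=\tfrac12\Ch=\max\bigl\{\tfrac12f\Tr\rho W-g\Tr\rho M\bigr\},
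\label{eq:sdp}
\end{equation}
where $(M,W)$ ranges over Eq.~\eqref{eq:feasible}. For the qubit~\eqref{eq:qubit},
\begin{equation}
\Nh=\begin{cases}
0,& f\mu\le2g,\\[2pt]
\dfrac{b\,(f^2\mu^2-4g^2)}{4g},& f\mu>2g,\ fc<2ga,\\[8pt]
fc-g,& f\mu>2g,\ fc\ge2ga.
\end{cases}
\label{eq:her}
\end{equation}
A diagonal filter followed by the CNOT attains Eq.~\eqref{eq:her}.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of outcomes that remain entangled after the noise. By Eqs.~\eqref{eq:decay} and~\eqref{eq:budget}, half the average concurrence is at most $\tfrac12f\Tr\rho W-g\Tr\rho M$. By Eq.~\eqref{eq:master}, the $(M,W)$ protocol has at least this average negativity. This proves Eq.~\eqref{eq:sdp}.

For a qubit put $x^2=M_{00}$ and $y^2=M_{11}$, with $x,y\in[0,1]$. Let $m=\re M_{01}$ and $w=\re W_{01}$. Positivity of $M\pm W$ gives $|m|+|w|\le xy$. The objective is
\begin{multline}
fcw-2gcm-g(ax^2+by^2)\\
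\le\max(f,2g)\,c\,xy-g(ax^2+by^2).
\end{multline}
Since $2c\,xy\le\mu(ax^2+by^2)$, this is nonpositive when $f\mu\le2g$.

Otherwise $f>2g$, and we must maximize $F=fc\,xy-g(ax^2+by^2)$ on $[0,1]^2$. The maximum is positive and $F$ is homogeneous, so $\max(x,y)=1$ at a maximizer. Since $a\ge b$, we may take $x\le y=1$. The best $x$ is then $\min\{1,fc/(2ga)\}$, read as $1$ if $g=0$. Substitution gives Eq.~\eqref{eq:her}.

To attain this value, apply the filter $\diag(x,1)$, with failure operator $\sqrt{1-x^2}\kb00$, and then the CNOT. By Eq.~\eqref{eq:master} the yield is $F(x,1)$.
\end{proof}

Measurement assistance thus gives a strict advantage exactly in the middle case of Eq.~\eqref{eq:her}. The spectral shift $g$ is paid in proportion to the success probability, so it is profitable to discard part of the dominant population.

\section{Amplitude Damping Channel: Exact Optimum}
\label{sec:AD}

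\subsection{A Bound for Arbitrary Two-Qubit States}

For negativity, Eq.~\eqref{eq:decayAD} is not tight, and both $c$ and $\mu$ matter. For $\zeta\in[0,\tfrac12]$ let
\begin{equation}
\beta(\zeta)=\tfrac12\bigl(1-\sqrt{1-4\zeta^2}\bigr)
\end{equation}
be the smaller solution of $\beta(1-\beta)=\zeta^2$. Define
\begin{equation}
h(s)=\max_{0\le z\le s}\bigl[z-\gamma\beta(z/\mu)\bigr],\qquad 0\le s\le\mu/2 .
\label{eq:h}
\end{equation}
As the running maximum of a concave function, $h$ is concave and nondecreasing.

\begin{proposition}[Negativity after amplitude damping]
\label{prop:AD}
Let $\mu\in(0,1]$. Suppose that a two-qubit state $\sigma$ satisfies
\begin{equation}
(1+\mu)\sigma\ge(1-\mu)Z\sigma Z
\label{eq:hyp}
\end{equation}
for both local Pauli operators $Z=Z_A$ and $Z=Z_B$. Then $C(\sigma)\le\mu$ and
\begin{equation}
\N(\EAD(\sigma))\le(1-\gamma)\,h\bigl(C(\sigma)/2\bigr).
\label{eq:ADbound}
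\end{equation}
\end{proposition}

\subsection{Optimal Negativity and Concurrence}

\begin{theorem}[Amplitude-damping optimum]
\label{thm:AD}
For an input of any dimension,
\begin{equation}
\Cd=\Ch=(1-\gamma)\Ct(\rho).
\label{eq:CAD}
\end{equation}
For the qubit~\eqref{eq:qubit}, let $\beta_*=\tfrac12\bigl(1-\gamma/\sqrt{\gamma^2+\mu^2}\bigr)$. Then $\Nd=\Nh$, and
\begin{equation}
\frac{\Nd}{1-\gamma}=
\begin{cases}
c-\gamma b,& b\le\beta_*,\\[2pt]
\tfrac12\bigl(\sqrt{\gamma^2+\mu^2}-\gamma\bigr),& b>\beta_* .
\end{cases}
\label{eq:NAD}
\end{equation}
\end{theorem}

\begin{proof}
Equations~\eqref{eq:decayAD} and~\eqref{eq:budget} give the upper bound in Eq.~\eqref{eq:CAD}. To attain it, follow the optimal $(\Id,R)$ protocol by a bit flip on $B$. The resulting $\sigma$ is supported on $\{\ket{01},\ket{10}\}$ and decays to $(1-\gamma)\sigma+\gamma\kb{00}{00}$, whose concurrence is $(1-\gamma)\Ct(\rho)$. For a qubit, the CNOT with target $\ket1$ also works.

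For the negativity, note that
\begin{equation}
(1-\mu)\Delta\rho\le\rho\le(1+\mu)\Delta\rho .
\end{equation}
Write $\Lambda_k(\rho)=\pi_k\sigma_k$ with $\sigma_k$ normalized and $\pi_k>0$. Then $(1-\mu)D_k\le\sigma_k\le(1+\mu)D_k$ for a diagonal $D_k$. Since $ZD_kZ=D_k$, each $\sigma_k$ satisfies Eq.~\eqref{eq:hyp}. Proposition~\ref{prop:AD}, the concavity and monotonicity of $h$, and Eq.~\eqref{eq:budget} give
\begin{equation}
\sum_k\pi_k\N(\EAD(\sigma_k))\le(1-\gamma)h(c).
\end{equation}
Because $\beta(c/\mu)=b$,
\begin{equation}
h(c)=\max_{0\le\beta\le b}\bigl[\mu\sqrt{\beta(1-\beta)}-\gamma\beta\bigr].
\end{equation}
The bracket is concave and peaks at $\beta_*$. This gives the right side of Eq.~\eqref{eq:NAD}.

For attainability put $\beta=\min(b,\beta_*)$. Since $\beta\le a\le1-\beta$, there is $\lambda\in[0,1]$ with $\lambda(1-\beta)+(1-\lambda)\beta=a$. Apply the incoherent qubit channel~\cite{chitambar} with Kraus operators
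\begin{equation}
\begin{split}
K_1&=\sqrt\lambda\,\diag\Bigl(\sqrt{\tfrac{1-\beta}{a}},\sqrt{\tfrac\beta b}\Bigr),\\
K_2&=\sqrt{1-\lambda}\,\Bigl(\sqrt{\tfrac\beta a}\kb10+\sqrt{\tfrac{1-\beta}b}\kb01\Bigr).
\end{split}
\end{equation}
It preserves the trace, and its output has excited population $\beta$ and off-diagonal entry $\mu\sqrt{\beta(1-\beta)}$. By Eq.~\eqref{eq:masterAD}, a CNOT then gives the negativity $(1-\gamma)h(c)$.
\end{proof}

\section{Entanglement Sudden Death}
\label{sec:ESD}

\subsection{Two-Qubit Outputs: Optimal Thresholds}

\begin{theorem}[Optimal thresholds]
\label{thm:ESD}
Under global and local depolarizing noise, respectively, a positive yield is possible if and only if
\begin{equation}
p<\frac{2s}{2s+1},\qquad p<1-\frac1{\sqrt{2s+1}} .
\label{eq:thresholds}
\end{equation}
Here $s=\Ct(\rho)$ for deterministic protocols with any input, and $s=\mu$ for heralded protocols with a qubit input. Under phase or amplitude damping of strength below one, every coherent input has a positive deterministic yield.
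\end{theorem}

\begin{proof}
By Theorems~\ref{thm:det} and~\ref{thm:her}, the condition is $fs>2g$. Solving it gives Eq.~\eqref{eq:thresholds}. The last claim follows from Eqs.~\eqref{eq:det} and~\eqref{eq:CAD}, since $\Ct(\rho)>0$ for every coherent $\rho$.
\end{proof}

The thresholds of Ref.~\cite{ali} are the case $s=\sin2\theta$, for the input $\cos\theta\ket0+\sin\theta\ket1$. Heralding replaces $\sin2\theta$ by $1$ for every $\theta\in(0,\pi/2)$.

\subsection{Higher-Dimensional Outputs}

The gain of Theorem~\ref{thm:ratio} survives dephasing. On $d\times d$, phase damping outputs $(1-p)\sigma$ plus separable terms, so it multiplies the bound~\eqref{eq:ratio} by $1-p$. It also multiplies Eq.~\eqref{eq:NK} by $1-p$. In conference dimensions the optimum for a qubit input is therefore exactly $(1-p)\sqrt{d-1}\,c$.

The gain does not, however, improve the white-noise threshold.

\begin{proposition}[Smallest partial-transpose eigenvalue]
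\label{prop:white}
For the qubit~\eqref{eq:qubit} and any deterministic protocol with output of any dimension, $\Lambda(\rho)^\Gamma\ge-c\,\Id$.
\end{proposition}

A CNOT embedded in $d\times d$ attains this bound. Under $\sigma\mapsto(1-p)\sigma+p\Id/d^2$, a qubit input thus has $\Nd>0$ if and only if $p<d^2c/(1+d^2c)$. The threshold found for the controlled shift in Ref.~\cite{aliqudit} is therefore optimal for such inputs.

\section{Entanglement Survival: Comparison with the CNOT}
\label{sec:survival}

\textbf{No noise.}
The input $(\ket0+\ket1)/\sqrt2$ gives negativity $1/2$ under the CNOT. With two output qubits per party, the optimum is $\sqrt3/2$.

\textbf{Depolarizing noise.}
For $\theta=\pi/12$, every deterministic two-qubit protocol fails at global strength $p=1/2$. At that strength the heralded optimum is $\tfrac38\sin^2(\pi/12)$, and it stays positive for all $p<2/3$.

\textbf{Amplitude damping and $T_1$.}
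For $\theta=\pi/4$, the survival fraction $\eta=\N/\N_0$ relative to $\N_0=1/2$ is
\begin{equation}
\begin{split}
\eta_{\mathrm{CNOT}}&=(1-\gamma)^2,\\
\eta_{\mathrm{opt}}&=(1-\gamma)\bigl(\sqrt{1+\gamma^2}-\gamma\bigr).
\end{split}
\end{equation}
With $\gamma=1-e^{-t/T_1}$, the first decays as $e^{-2t/T_1}$. The second decays asymptotically as $(\sqrt2-1)e^{-t/T_1}$, at half the rate.

\textbf{Dependence on the measure.}
All CNOT outputs in Ref.~\cite{ali} obey $C=2\N$. After optimization this remains true for the unital channels. It fails for amplitude damping, where $h(c)<c$ for all $\gamma>0$, so that $2\Nd<\Cd$.

\section{Summary of Exact Analytic Results}
\label{sec:summary}

Table~\ref{tab:summary} collects the results for a qubit input and a two-qubit output.

\begin{table*}[t]
\caption{Optimal negativity yields and sudden-death thresholds for the input~\eqref{eq:qubit}, with $\mu=c/\sqrt{ab}$. The optimal concurrence is twice the negativity in the first three rows, and $2(1-\gamma)c$ in the last.}
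\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Channel & $\Nd$ & CNOT attains $\Nd$? & $\Nh$ & Deterministic threshold & Heralded threshold\\
\hline
Phase damping & $(1-p)c$ & yes & $\Nd$ & none & none\\[2pt]
Global depolarizing & $[(1-p)c-p/4]_+$ & yes & Eq.~\eqref{eq:her} & $4c/(4c+1)$ & $2\mu/(2\mu+1)$\\[2pt]
Local depolarizing & $[(1-p)^2c-p(2-p)/4]_+$ & yes & Eq.~\eqref{eq:her} & $1-1/\sqrt{4c+1}$ & $1-1/\sqrt{2\mu+1}$\\[2pt]
Amplitude damping & Eq.~\eqref{eq:NAD} & iff $b\le\beta_*$ & $\Nd$ & none & none\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Discussion}
\label{sec:discussion}

\textbf{Mechanism.}
A protocol can redistribute concurrence among its outcomes, subject to the budget~\eqref{eq:budget}. Under depolarizing noise the surviving entanglement is bounded by a convex function of the concurrence, and concentrating the budget can help. Under amplitude damping the bound is concave, and it cannot.

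\textbf{Positioning relative to prior work.}
Bu and Xiong~\cite{bu} exhibited a maximally incoherent operation that raises $\Cl$ by a factor $2/\sqrt3$ in dimension four. Followed by a controlled shift, it already exceeds the ratio $1/2$. Theorem~\ref{thm:ratio} supplies the upper bound and shows that the best factor in that dimension is $\sqrt3$. Our construction is similar in spirit to the flower states of Ref.~\cite{locking}, whose negativity also grows like $\sqrt d$. The $d=2$ case of Eq.~\eqref{eq:ratio} is close to the trace-distance bound on negativity in Ref.~\cite{nakano}.

Proposition~\ref{prop:witness} strengthens the bound $C\le\Cl$ underlying Refs.~\cite{qi,qiao}, because $\Ct\le\Cl$. Unlike $\Cl$, the quantity $\Ct$ is monotone under all our protocols.

It is known that local bit flips can avert sudden death~\cite{rau} and that weakly entangled inputs can be best under amplitude damping~\cite{distribution}. Masajada \emph{et al.}~\cite{masajada} studied the largest output negativity of local channels over unrestricted inputs by semidefinite programming. What Proposition~\ref{prop:AD} adds is an analytic bound under constraints on both concurrence and dephasing. This is what makes the optimum accessible for every pure or mixed input qubit.

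\textbf{Scope.}
The optimal qubit-to-two-qubit protocols use only incoherent Kraus operators. Equations~\eqref{eq:det}, \eqref{eq:her}, and~\eqref{eq:NAD} therefore hold for qubit inputs in that smaller class too. By Ref.~\cite{zhu}, the protocols of Theorem~\ref{thm:ratio} with $d\ge3$ have no such implementation.

\textbf{An open question: qutrit outputs.}
No conference matrix of order three exists. For $d=3$ we have shown only that the optimal ratio lies between $1/\sqrt3$ and $1/\sqrt2$.

\section{Conclusion}
\label{sec:conclusion}

We have determined when the CNOT benchmarks are optimal, and what replaces them when they are not.
\begin{enumerate}
\item \textbf{Ideal conversion.} The ratio $1/2$ is optimal if one party is a qubit. For $m$ qubits per party the optimum is $\sqrt{2^m-1}/2$.
\item \textbf{Phase damping and depolarizing noise.} The best deterministic two-qubit yield is $[f\Ct/2-g]_+$. For a qubit input, optimal heralding moves the survival condition from $f\Cl>2g$ to $f\mu>2g$.
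\item \textbf{Amplitude damping.} The optimal concurrence and negativity are given by Eqs.~\eqref{eq:CAD} and~\eqref{eq:NAD}. Neither shows sudden death, and heralding improves neither.
\end{enumerate}

\textbf{Limitations.}
The results concern one use of the noise channel after an ideal operation, with no later distillation. The amplitude-damping optimum for negativity is established only for qubit inputs. For larger outputs we treat only phase damping and the white-noise threshold.

\textbf{Future directions.}
Natural next cases are the optimal negativity under simultaneous relaxation and dephasing, unequal noise on the two parties, and the exact ratio in the remaining dimensions.

\appendix

\section{Supporting Calculations}
\label{app:calc}

\subsection{Proof of Proposition~\ref{prop:norm}}

By continuity assume $D>0$, and write its diagonal entries as $D_{ij}$. Then $H=D^{1/2}KD^{1/2}$ with $\|K\|\le1$. The operator $Y=(H-\Delta_BH)^\Gamma$ has entries
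\begin{equation}
\bra{il}Y\ket{kj}=\sqrt{D_{ij}D_{kl}}\,K_{ij,kl}\qquad(j\ne l),
\end{equation}
and zero entries for $j=l$.

Define a diagonal operator $L$ by $L_{il}=\sum_{j\ne l}D_{ij}$. Then $\Tr L=(d-1)\Tr D$. For $j\ne l$ we have $L_{il}\ge D_{ij}$ and $L_{kj}\ge D_{kl}$. Therefore
\begin{align}
\|L^{-1/4}YL^{-1/4}\|_2^2
&=\sum_{i,k,\,j\ne l}\frac{D_{ij}D_{kl}\,|K_{ij,kl}|^2}{\sqrt{L_{il}L_{kj}}}\nonumber\\
&\le\sum_{i,j,k,l}\frac{D_{ij}+D_{kl}}2\,|K_{ij,kl}|^2\nonumber\\
&\le\Tr D,
\end{align}
because every row and column of $K$ has norm at most one. H\"older's inequality for Schatten norms, with exponents $4,2,4$, now gives
\begin{equation}
\|Y\|_1\le(\Tr L)^{1/2}(\Tr D)^{1/2}=\sqrt{d-1}\,\Tr D .
\end{equation}

\subsection{Concurrence Decay Bounds}
\label{app:decay}

For the depolarizing channels we follow Ref.~\cite{pang}. Any $\sigma$ is a mixture of pure states that all have concurrence $C(\sigma)$~\cite{wootters}. Each is locally equivalent to a state in Eq.~\eqref{eq:master} with $|z|=C(\sigma)/2$. Both channels commute with local unitaries, so convexity gives Eq.~\eqref{eq:decay} for each of them.

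Phase damping outputs $(1-p)\sigma$ plus separable terms. Applying the three bounds in the order phase, local, global gives Eq.~\eqref{eq:decay} with the parameters~\eqref{eq:fg}.

For amplitude damping, the branch $A_0\otimes A_0$ multiplies the concurrence by $|\det A_0|^2=1-\gamma$. The other branches are separable because $A_1$ has rank one. This gives Eq.~\eqref{eq:decayAD}; see also Ref.~\cite{konrad}.

\subsection{Proof of Proposition~\ref{prop:witness}}

The claim is invariant under local diagonal unitaries, so we may make the first pair of Schmidt vectors real. The second pair is then real up to a phase. Thus
\begin{equation}
\ket\varphi=s_0\ket{\bar0\bar0}+s_1e^{i\alpha}\ket{\bar1\bar1},\qquad s_0s_1=|\det\varphi|,
\end{equation}
where each barred basis is a real rotation of the computational basis. Partial transposition is the same in both bases, so
\begin{equation}
\kb\varphi\varphi^\Gamma=s_0^2\kb{\bar0\bar0}{\bar0\bar0}+s_1^2\kb{\bar1\bar1}{\bar1\bar1}+s_0s_1V,
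\end{equation}
with $V=e^{i\alpha}\kb{\bar1\bar0}{\bar0\bar1}+\mathrm{h.c.}$ Set
\begin{equation}
R=s_0s_1\bigl[V-\cos\alpha\,(\kb{\bar0\bar0}{\bar1\bar1}+\mathrm{h.c.})\bigr].
\end{equation}
Its two terms act on orthogonal blocks, so $\|R\|=s_0s_1$. The difference $\kb\varphi\varphi^\Gamma-R$ consists of the single block
\begin{equation}
\begin{pmatrix}s_0^2&s_0s_1\cos\alpha\\s_0s_1\cos\alpha&s_1^2\end{pmatrix}\ge0 .
\end{equation}

The real part of $R$ is $s_0s_1\cos\alpha\;\sigma_y\otimes\sigma_y$, and $\sigma_y$ is invariant under real rotations. The imaginary part is antisymmetric in every real basis. Both parts therefore have zero diagonal in the computational basis.

Finally, if $|\det\varphi|=1$, then
\begin{equation}
-\bra\varphi\sigma^\Gamma\ket\varphi\le-\Tr\sigma R\le\Ct(\sigma),
\end{equation}
and Eq.~\eqref{eq:var} gives $C\le\Ct$.

\subsection{Proof of Proposition~\ref{prop:AD}}

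Write $C=C(\sigma)$ and $\bar\gamma=1-\gamma$.

\textbf{Step 1: the marginals.}
By Eq.~\eqref{eq:hyp},
\begin{equation}
\tilde\sigma=\frac{(1+\mu)\sigma-(1-\mu)Z_B\sigma Z_B}{2\mu}
\end{equation}
is a state. It satisfies $\Delta_B\tilde\sigma=\Delta_B\sigma$ and $\sigma=\mu\tilde\sigma+(1-\mu)\Delta_B\sigma$. In particular it has the same $A$-marginal as $\sigma$, with Bloch length $r_A$.

A pure state has concurrence $\sqrt{1-r_A^2}$, and this function is concave in the marginal. Convexity of $C$ thus gives $C\le\mu C(\tilde\sigma)\le\mu\sqrt{1-r_A^2}$. The same argument applies to $B$. Hence $C\le\mu$ and
\begin{equation}
r_A,r_B\le r:=\sqrt{1-C^2/\mu^2}.
\label{eq:bloch}
\end{equation}

\textbf{Step 2: pulling back a test vector.}
Fix a unit vector $\psi$, and define $\varphi$ by the coefficient matrix
\begin{equation}
\varphi=\begin{pmatrix}\psi_{00}/\sqrt{\bar\gamma}&\psi_{01}\\\psi_{10}&\sqrt{\bar\gamma}\,\psi_{11}\end{pmatrix}.
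\end{equation}
Then $|\det\varphi|=|\det\psi|\le1/2$. Let $x_0,x_1$ be the columns of $\varphi$ and $y_0,y_1$ its rows, so that $\ket\varphi=\sum_j\ket{x_j,j}=\sum_i\ket{i,y_i}$.

Put $q(v)=\bra v\sigma^\Gamma\ket v$, which is nonnegative on product vectors. Define
\begin{equation}
\begin{split}
z&=-q(\varphi),\\
P&=q(x_1,0)+q(0,y_1),\\
Q&=q(x_0,1)+q(1,y_0),\\
G&=q(x_0,0)+q(x_1,1)+q(0,y_0)+q(1,y_1).
\end{split}
\end{equation}
The Kraus operators are real, so $\EAD$ commutes with $\Gamma$. The four vectors $(A_i\otimes A_j)^\dagger\ket\psi$ are
\[
\sqrt{\bar\gamma}\ket\varphi,\quad
\sqrt{\gamma\bar\gamma}\ket{x_0,1},\quad
\sqrt{\gamma\bar\gamma}\ket{1,y_0},\quad
\gamma\psi_{00}\ket{11}.
\]
Dropping the last, nonnegative contribution gives
\begin{equation}
-\bra\psi\EAD(\sigma)^\Gamma\ket\psi\le\bar\gamma\,(z-\gamma Q).
\label{eq:pull}
\end{equation}

If $z\le0$, the right side is nonpositive. Assume $z>0$. Then $\varphi$ is not a product vector, and Eq.~\eqref{eq:var} gives $z\le|\det\varphi|\,C\le C/2$. Put $\zeta=z/\mu\le1/2$ and $\beta=\beta(\zeta)$. It suffices to prove
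\begin{equation}
Q\ge\beta,
\label{eq:goal}
\end{equation}
since Eq.~\eqref{eq:pull} is then at most $\bar\gamma h(C/2)$. Maximizing over $\psi$ gives Eq.~\eqref{eq:ADbound}.

\textbf{Step 3: a Cauchy--Schwarz bound.}
Expanding in columns,
\begin{equation}
q(\varphi)=q(x_0,0)+q(x_1,1)+2\re\bra{x_0,1}\sigma\ket{x_1,0}.
\end{equation}
The last matrix element is $\mu$ times the corresponding element of $\tilde\sigma\ge0$. Its modulus is therefore at most $\mu\sqrt{q(x_0,1)\,q(x_1,0)}$.

Now $\sigma^\Gamma$ is also the partial transpose on $A$ of $\sigma^{\mathsf T}$, and $\sigma^{\mathsf T}$ satisfies Eq.~\eqref{eq:hyp}. The same bound thus holds for the expansion in rows. Adding the two bounds and applying Cauchy--Schwarz once more gives
\begin{equation}
2z+G\le2\mu\sqrt{PQ}.
\label{eq:CS}
\end{equation}

\textbf{Step 4: the case $|\varphi_{00}|\le|\varphi_{11}|$.}
Here
\begin{equation}
\|\varphi\|^2=1+\gamma\bigl(|\varphi_{00}|^2-|\varphi_{11}|^2/\bar\gamma\bigr)\le1 .
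\end{equation}
We claim that $P+Q\le\|\varphi\|^2$ for every state $\sigma$. By linearity it suffices to take $\sigma=\kb\chi\chi$. Replacing all coefficients of $\chi$ and $\varphi$ by their moduli can only increase $P$ and $Q$. For nonnegative coefficients,
\begin{align*}
P&=(\chi_{00}\varphi_{01}+\chi_{10}\varphi_{11})^2+(\chi_{00}\varphi_{10}+\chi_{01}\varphi_{11})^2,\\
Q&=(\chi_{01}\varphi_{00}+\chi_{11}\varphi_{10})^2+(\chi_{10}\varphi_{00}+\chi_{11}\varphi_{01})^2 .
\end{align*}
The claim follows from the identity
\begin{align}
&\|\chi\|^2\|\varphi\|^2-P-Q\nonumber\\
&\ =(\chi_{00}\varphi_{00}-\chi_{11}\varphi_{11})^2+(\chi_{01}\varphi_{01}-\chi_{10}\varphi_{10})^2\nonumber\\
&\quad+(\chi_{00}\varphi_{11}+\chi_{11}\varphi_{00}-\chi_{10}\varphi_{01}-\chi_{01}\varphi_{10})^2 .
\end{align}
Equation~\eqref{eq:CS} now gives $\zeta^2\le PQ\le Q(1-Q)$, and hence $Q\ge\beta$.

\textbf{Step 5: the case $|\varphi_{00}|>|\varphi_{11}|$.}
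Let $u=|\varphi_{00}|^2-|\varphi_{11}|^2>0$, $v=|\varphi_{01}|^2-|\varphi_{10}|^2$, and $\delta=|\det\varphi|$. Adding the nonnegative quantity $2q(x_1,1)+2q(1,y_1)$ to $P-Q-G$ gives
\begin{equation}
P-Q-G\le\Tr\sigma_AO_x+\Tr\sigma_B^{\mathsf T}O_y,
\end{equation}
where $\sigma_A,\sigma_B$ are the marginals, $O_x=\kb{x_1}{x_1}-\kb{x_0}{x_0}$, and $O_y$ is defined likewise.

Both operators have determinant $-\delta^2$, and their traces are $-u+v$ and $-u-v$. A Hermitian qubit operator with trace $\tau$ and determinant $-\delta^2$ has expectation at most $\tfrac12(\tau+r\sqrt{\tau^2+4\delta^2})$ in a state of Bloch length at most $r$. We also have $\sqrt{(u\pm v)^2+4\delta^2}\le u+\sqrt{v^2+4\delta^2}$. With Eq.~\eqref{eq:bloch}, it follows that
\begin{align}
P-Q-G&\le-u+r\bigl(u+\sqrt{v^2+4\delta^2}\bigr)\nonumber\\
&\le r\sqrt{v^2+4\delta^2}.
\end{align}
Since $\delta\le|\varphi_{01}\varphi_{10}|+|\varphi_{00}\varphi_{11}|$,
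\begin{equation}
\sqrt{v^2+4\delta^2}\le|\psi_{01}|^2+|\psi_{10}|^2+2|\psi_{00}\psi_{11}|\le1 .
\end{equation}
Moreover $2\zeta\le C/\mu$ implies $r\le\sqrt{1-4\zeta^2}=1-2\beta$. Thus
\begin{equation}
P\le Q+G+1-2\beta .
\end{equation}

Take $t=\sqrt{\beta/(1-\beta)}\le1$, for which $t+1/t=1/\zeta$ and $t\zeta=\beta$. By Eq.~\eqref{eq:CS},
\begin{equation}
2\zeta+\frac G\mu\le tP+\frac Qt\le\frac Q\zeta+tG+t(1-2\beta).
\end{equation}
As $t\le1\le1/\mu$ and $G\ge0$, the terms in $G$ can be dropped. We obtain
\begin{equation}
Q\ge2\zeta^2-\beta(1-2\beta)=\beta .
\end{equation}
This proves Eq.~\eqref{eq:goal} in both cases.

\subsection{Proof of Proposition~\ref{prop:white}}

For every unit vector $\psi$ we construct $R\le\kb\psi\psi^\Gamma$ with $R\le\Id/2$ and nonnegative diagonal. Let $s_0\ge s_1\ge\dots$ be the Schmidt coefficients of $\psi$. The largest eigenvalue of $\kb\psi\psi^\Gamma$ is $s_0^2$, so if $s_0^2\le1/2$ we take $R=\kb\psi\psi^\Gamma$.

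Otherwise, use local diagonal unitaries to make the leading Schmidt vectors $u_0,v_0$ real. Write $\psi=s_0\,u_0\otimes v_0+\chi$, where $\chi=\chi_r+i\chi_i\in u_0^\perp\otimes v_0^\perp$ with $\chi_r,\chi_i$ real. Let $\epsilon=\|\chi\|^2<1/2$, and take
\begin{equation}
R=\kb\psi\psi^\Gamma-\re\kb\psi\psi ,
\end{equation}
where the real part is entrywise. The subtracted operator is positive, and $\Delta R=0$.

The operator $R$ has two blocks. On $(u_0\otimes v_0^\perp)\oplus(u_0^\perp\otimes v_0)$ its norm is $s_0s_1\le1/2$. On the complement,
\begin{equation}
\tfrac12\Id-R=\begin{pmatrix}\tfrac12&s_0\chi_r^{\mathsf T}\\s_0\chi_r&J\end{pmatrix},
\end{equation}
with $J=\tfrac12\Id-\kb\chi\chi^\Gamma+\chi_r\chi_r^{\mathsf T}+\chi_i\chi_i^{\mathsf T}$. The Schur complement $J-2s_0^2\chi_r\chi_r^{\mathsf T}$ is bounded below by
\begin{equation}
\tfrac12-\epsilon-(1-2\epsilon)\epsilon=\tfrac12(1-2\epsilon)^2\ge0 .
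\end{equation}
Hence $R\le\Id/2$.

Finally, let $\tau=c\,(\ket0-\ket1)(\bra0-\bra1)$. Then $\rho+\tau$ is diagonal and $\Tr\tau=2c$, so
\begin{equation}
\bra\psi\Lambda(\rho)^\Gamma\ket\psi\ge\Tr R\Lambda(\rho+\tau)-\Tr R\Lambda(\tau)\ge-c .
\end{equation}

\end{document}
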